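\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Wiener algebras and trigonometric series]
{Wiener algebras and trigonometric series without Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trigonometric series is a Fourier series if and only if the piecewise
linear interpolant of its coefficients is the Fourier transform of an
integrable function. We give a short proof of the two theorems of Liflyand
and Trigub behind this criterion, including the versions for measures and
for positive definite functions and the sharp norm estimate. The
interpolation theorem is deduced from the translation invariance of a
periodic measure. No sum or integral has to be evaluated, and no use is made
of Fourier inversion, Poisson summation, or the theorems of Plancherel and
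Bochner.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the passage between Fourier series on the circle
and Fourier integrals on the line. Liflyand and Trigub \cite{LT} base this
passage on two theorems, and our aim is to prove both by simpler means. Let
us first fix the notation.

The Wiener algebra $W=W(\mathbb R)$ consists of the functions
\begin{equation}\label{W}
f(x)=\int_{\mathbb R}e^{-ixt}\,d\nu(t),\qquad \|f\|_W=|\nu|(\mathbb R),
\end{equation}
where $\nu$ is a finite complex Borel measure. These functions are bounded
and continuous. We write $f\in W_0$ if $\nu$ is absolutely continuous, and
$f\in W^+$ if $\nu\ge0$. Adding constants to the functions of $W_0$ gives
the algebra $W_1$. The norms of $W_0$ and $W_1$ are those inherited from $W$.

On the periodic side, let $\mathbb T=[-\pi,\pi)$. By a periodic measure $dF$
we mean a finite complex Borel measure on $\mathbb T$, continued to
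$\mathbb R$ with period $2\pi$. Here $F$ is its left-continuous distribution
function, and $V(F)=\int_{\mathbb T}|dF|$. The series
\begin{equation}\label{ser}
\sum_{k=-\infty}^\infty c_ke^{ikt}
\end{equation}
is the Fourier--Stieltjes series of $dF$ if
$c_k=\int_{\mathbb T}e^{-ikt}\,dF(t)$ for all $k$. (As in
\cite[Th.~2.1]{LT}, the factor $\frac1{2\pi}$ is absorbed in $F$.) It is a
Fourier series if, in addition, $dF$ is absolutely continuous. We take for
granted, as the statements themselves do, that $f$ determines $\nu$ and that
$\{c_k\}$ determines $dF$.

Any function $\phi$ on $\mathbb R$ with $\phi(k)=c_k$, $k\in\mathbb Z$, is
called an extension of $\{c_k\}$. The zigzag $\ell_c$ is the extension that
is linear on every $[k,k+1]$. It is denoted by $\ell_f$ when $c_k=f(k)$.
Theorems \ref{T1} and \ref{T2} below, numbered as in \cite{LT}, immediately
give the following.

\medskip
{\bf Criterion.} {\it The series \eqref{ser} is a Fourier series exactly
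when $\ell_c\in W_0$.}
\medskip

These results have a long history. The relation between series and
extensions in Theorem \ref{T1} is the classical periodization principle
(cf.\ \cite[\S2.7]{Ru}). The real work lies in Theorem \ref{T2}, which says
that $f\mapsto\ell_f$ is a contraction of $W$. Its positive definite case is
in Feller's book \cite[Ch.~XIX, Problem 16]{Fe}. MacLean \cite{Ma}, who
extended the theorem to splines, attributes it to Shepp and Goldberg
\cite{Go}. We know three earlier ways to prove it.

The standard way is to compute the Fourier transform
$K(t)=\bigl(\frac{\sin(t/2)}{t/2}\bigr)^2$ of the triangle $(1-|x|)_+$, to
obtain
\begin{equation}\label{poisson}
\sum_k(1-|x-k|)_+\,e^{-ikt}=\sum_mK(t+2\pi m)\,e^{-ix(t+2\pi m)}
\end{equation}
from Poisson's formula or from a convergence theorem for Fourier series, and
to integrate against $dF$. The proof in \cite{LT} combines $(C,1)$-means,
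Fourier inversion, Poisson's formula and a limit theorem in $W$, and treats
$W_0$ separately. The third way is to specialize Haagerup's lemma on
lattices \cite[Lemma~2.1]{Ha} to $\mathbb Z\subset\mathbb R$. For $W_0$, this
amounts to writing $\{c_k\}$ as a convolution of two $l_2$ sequences and
$\ell_c$ as a convolution of two step functions. It needs Plancherel's
theorem on both groups, and $W$ requires a second argument.

Each of these proofs starts from the zigzag and recovers a measure from it,
which calls for an inversion theorem in some form. We start from the measure
instead. Distribute the mass that $dF$ carries at each $t\in\mathbb T$ among
the points $t+2\pi m$, in proportion to their inverse squares, and let
$\psi$ be the transform of the result. Moving mass by multiples of $2\pi$
does not affect the transform at the integers, so $\psi(k)=c_k$. Two
differentiations cancel the inverse squares, so $\psi''$ is the transform of
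a periodic measure. In the sense of distributions, this means that
$$(e^{-2\pi ix}-1)\,\psi''(x)=0.$$
Hence $\psi$ is linear between the integers. This argument covers $W$, $W_0$
and $W^+$ at once and gives the exact norm. It dispenses with both
ingredients of the standard proof, the computation of $K$ and the identity
\eqref{poisson}.

The device comes from spline theory. A negative power divided by its own
periodization is the Fourier transform of Schoenberg's fundamental cardinal
spline \cite{Sc}. Taking this quotient as a definition, and deducing the
differential equation from periodicity, is how polyharmonic splines are
treated by Madych and Nelson \cite{MN}. Our contribution is only to apply
the device directly to an arbitrary periodic measure, where it needs no
inversion theorem. We claim no novelty for the statements, and Theorem
\ref{T1} is proved along classical lines.

Section \ref{main} contains the full proofs, written without distributions.
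In Section \ref{rem} we recover \eqref{poisson} and comment on splines.

\section{From Fourier series to the Wiener algebras and back}\label{main}

\subsection{}
We begin with arbitrary extensions.

\begin{theorem}\label{T1}
1) The series \eqref{ser} is a Fourier--Stieltjes series if and only if
$\{c_k\}$ has an extension in $W$. It is a Fourier series if and only if
there is an extension in $W_0$. It is the series of $dF$ with $F$
nondecreasing if and only if there is an extension in $W^+$.

2) If \eqref{ser} is the series of $dF$, then $V(F)=\min\|\phi\|_W$ over all
extensions $\phi\in W$, and one minimizer is
$$\phi_0(x)=\int_{\mathbb T}e^{-ixt}\,dF(t).$$

3) In this case, the extensions in $W$ that are entire functions of
exponential type at most $\pi$ are precisely
$\phi_0(x)+\lambda\sin\pi x$, $\lambda\in\mathbb C$.
\end{theorem}

\begin{proof}
If \eqref{ser} is the series of $dF$, then $\phi_0$ is an extension of norm
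$V(F)$. It lies in $W_0$ if $dF$ is absolutely continuous, and in $W^+$ if
$dF\ge0$. Conversely, let an extension $\phi$ be the transform of $\nu$, and
define $dF$ by
\begin{equation}\label{fold}
\int_E dF=\sum_m\nu(E+2\pi m),\qquad E\subset\mathbb T.
\end{equation}
Then $V(F)\le\|\phi\|_W$, and $dF$ is absolutely continuous or positive
whenever $\nu$ is. Since $e^{-ikt}$ is periodic, the coefficients of $dF$
are $\phi(k)=c_k$. This proves 1) and 2).

The functions $\phi_0(x)$ and $\sin\pi x$ belong to $W$ and are entire of
type at most $\pi$. Thus 3) follows by applying the next lemma to
$\phi-\phi_0$.
\end{proof}

\begin{lemma}\label{L}
Let $g$ be entire of exponential type at most $\pi$, with $|g|\le M$ on
$\mathbb R$ and $g=0$ on $\mathbb Z$. Then $g(z)/\sin\pi z$ is constant.
\end{lemma}

\begin{proof}
Write $z=x+iy$. By the Phragm\'en--Lindel\"of principle
\cite[Th.~6.2.4]{Bo}, the first two assumptions give
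$|g(z)|\le Me^{\pi|y|}$. From $|\sin\pi z|^2=\sin^2\pi x+\sinh^2\pi y$ we get
$|\sin\pi z|\ge\frac14e^{\pi|y|}$ whenever $\max(|x|,|y|)=N+\frac12$,
$N\in\mathbb N$. So the entire function $g(z)/\sin\pi z$ is bounded by $4M$
on these square contours. By the maximum principle and Liouville's theorem,
it is constant.
\end{proof}

\subsection{}
We turn to the zigzag. From the previous subsection we need only the
periodization \eqref{fold}.

\begin{theorem}\label{T2}
Let $f\in W$, and let $dF$ be the periodic measure with coefficients $f(k)$.
Then $\ell_f\in W$ and
\begin{equation}\label{norm}
\|\ell_f\|_W=V(F)\le\|f\|_W.
\end{equation}
The map $f\mapsto\ell_f$ takes each of $W_0$, $W_1$ and $W^+$ into itself.
The inequality is sharp: it is an equality on $W^+$, and for every $f\in W$
the dilations $f_h(x)=f(hx)$, which have the same norm as $f$, satisfy
$\|\ell_{f_h}\|_W\to\|f\|_W$ as $h\to+0$.
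\end{theorem}

\begin{proof}
Put
$$p(t)=\Bigl(\sum_{m\in\mathbb Z}\frac1{(t+2\pi m)^2}\Bigr)^{-1},
\qquad w(t)=\frac{p(t)}{t^2},$$
with $p=0$ on $2\pi\mathbb Z$ and $w(0)=1$. Then $p$ is $2\pi$-periodic,
$0\le p\le\pi^2$, and by the very definition
$$\sum_m w(t+2\pi m)=1,\qquad t^2w(t)=p(t)
\qquad\text{for every }t\in\mathbb R.$$
Cutting $\mathbb R$ into periods, we see from the first identity that
$\int_{\mathbb R}w\,|dF|=V(F)$, and then that the function
$$\psi(x)=\int_{\mathbb R}e^{-ixt}w(t)\,dF(t)$$
satisfies $\|\psi\|_W=V(F)$ and
$\psi(k)=\int_{\mathbb T}e^{-ikt}\,dF(t)=f(k)$.

To show that $\psi$ is linear on $[k,k+1]$, take $u\in C_c^\infty(k,k+1)$
and write $\widehat u(t)=\int u(x)e^{-ixt}\,dx$. The function
$v(x)=u(x)/(e^{-2\pi ix}-1)$ also belongs to $C_c^\infty(k,k+1)$, and
$\widehat u(t)=\widehat v(t+2\pi)-\widehat v(t)$. By Fubini's theorem and
two integrations by parts,
\begin{align*}
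\int_{\mathbb R}\psi(x)u''(x)\,dx
&=-\int_{\mathbb R}\widehat u(t)\,t^2w(t)\,dF(t)\\
&=\int_{\mathbb R}\bigl[\widehat v(t)-\widehat v(t+2\pi)\bigr]\,p(t)\,dF(t)=0.
\end{align*}
Indeed, the measure $p\,dF$ is periodic, and
$\widehat v(t)=O\bigl((1+t^2)^{-1}\bigr)$ is integrable with respect to it.
A continuous function orthogonal to all such $u''$ is linear on $[k,k+1]$,
because its mollifications have zero second derivative on the inner
subintervals. Hence $\psi=\ell_f$.

The remaining assertions can now be read off. Let $f$ be given by \eqref{W},
so that $dF$ is given by \eqref{fold}. Then $V(F)\le\|f\|_W$, which
completes \eqref{norm}. If $\nu$ is absolutely continuous or positive, so
are $dF$ and $w\,dF$. This settles $W_0$ and $W^+$, and $W_1$ follows from
$\ell_{a+f}=a+\ell_f$ for constant $a$. For $f\in W^+$, both norms in
\eqref{norm} equal $f(0)$. Finally, separating the term $m=0$ in
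\eqref{fold} gives $V(F)\ge\|f\|_W-2|\nu|(\mathbb R\setminus\mathbb T)$.
Applied to $f_h$, this yields
$$0\le\|f\|_W-\|\ell_{f_h}\|_W\le2|\nu|\bigl(\{t:|t|\ge\pi/h\}\bigr),$$
and the right-hand side tends to zero with $h$.
\end{proof}

\section{Concluding remarks}\label{rem}

We never needed a closed form for $w$, but it can be found afterwards. Fix
$t$ and take $f(x)=e^{-ixt}$. The equality $\ell_f=\psi$ becomes
$$\ell_f(x)=\sum_m w(t+2\pi m)\,e^{-ix(t+2\pi m)}.$$
Multiplying by $e^{ixt}$ and integrating over $[0,1]$, we obtain
$$w(t)=\int_0^1(1-x+xe^{-it})e^{ixt}\,dx
=\int_{-1}^1(1-|x|)e^{ixt}\,dx=K(t).$$
So $w\,dF$ is the measure of the standard proof, as it must be. The identity
\eqref{poisson}, on which that proof rests, is here a corollary.

Since nothing was evaluated, the exponent $2$ plays no special role. Replace
it by $2n$, $n\in\mathbb N$, in the definitions of $p$ and $w$, and replace
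$u''$ by $u^{(2n)}$. The same lines produce an extension $\psi$ of norm
$V(F)$ that is a polynomial of degree at most $2n-1$ on each $[k,k+1]$.
Moreover, $w(t)\le\min\bigl(1,(\pi/t)^{2n}\bigr)$, so
$\int_{\mathbb R}t^{2n-2}w(t)\,|dF(t)|<\infty$ and $\psi\in C^{2n-2}$. Thus,
for each even order, the coefficients of $dF$ are interpolated by a cardinal
spline belonging to $W$. This is the spline result of MacLean \cite{Ma}
mentioned in the introduction.

\end{document}
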